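\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\title[Rigidity of inversions of ssMp's]
{Rigidity of inversions of self-similar Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a self-similar Markov process with index $\alpha$ in a cone of $\R^d\setminus\{0\}$. Alili, Chaumont, Graczyk and \.Zak proved that a particular time change of $X/\|X\|^2$ is in weak duality with $X$, with respect to a particular homogeneous measure, if and only if the underlying Markov additive process $(\theta,\xi)$ is reversible. We solve this problem when the inversion, the time change and the measure are all unknown. Assume that $X$ is irreducible and that the cone is not a single ray, and let $I$ be any homeomorphism which reverses each ray. We show that some time change of $I(X)$ is in duality with $X$, with respect to some $\sigma$-finite measure, if and only if $I(x)=x/N(x)^2$ for a homogeneous function $N$ such that $(\theta,\xi+\log N(\theta))$ is reversible. The time change is then determined, and $N$ and the measure are unique up to constants. We also determine all the time changed inversions which are Doob $h$-transforms of $X$, and we prove that, for the natural time change, reversibility remains necessary without irreducibility.
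\end{abstract}

\maketitle

\section{Introduction}

After a change of time, the inversion in the unit sphere turns Brownian motion into one of its own Doob $h$-transforms. This probabilistic form of the Kelvin transformation was described by Yor \cite{yo}. It extends to isotropic stable processes as follows.

\begin{theo}[K.~Bogdan, T.~\.Zak, \cite{bz}]\label{thA}
Let $X$ be an isotropic $\alpha$-stable process in $\R^d$, absorbed at $0$, and let $\gamma$ be the inverse of $t\mapsto\int_0^t\|X_s\|^{-2\alpha}ds$. Then $X_\gamma/\|X_\gamma\|^2$ is the $h$-transform of $X$ with $h(x)=\|x\|^{\alpha-d}$.
\end{theo}

\noindent A version for asymmetric real stable processes is due to Kyprianou \cite{ky}. Alili, Chaumont, Graczyk and \.Zak explained both results by duality. They represented each self-similar Markov process (ssMp) as a time change of $\theta e^{\xi}$, where $(\theta,\xi)$ is a Markov additive process (MAP). Then they proved the next theorem, which extends results of \cite{gv} and \cite{by}. We write $x=ye^z$, with $\|y\|=1$ and $z\in\R$.

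\begin{theo}[L.~Alili, L.~Chaumont, P.~Graczyk, T.~\.Zak, \cite{acgz}]\label{thB}
Let $X$ be a ssMp with index $\alpha$, and define $\gamma$ as above. Then $X$ and $X_\gamma/\|X_\gamma\|^2$ are in weak duality with respect to $\|x\|^\alpha\pi(dy)dz$ if and only if $(\theta,\xi)$ is reversible with respect to $\pi$.
\end{theo}

Three objects are prescribed in Theorem \ref{thB}: the inversion, the time change and the form of the measure. When the MAP is not reversible, the theorem does not tell whether another choice could produce a dual process. Other choices do occur. Inversions of linear diffusions are usually not homogeneous \cite{agz}, non spherical inversions were found in \cite{acgz2} for processes with the time inversion property, and the MAP itself depends on the choice of a norm \cite{kmr,sw}. Duality between two different MAP's is studied in \cite{krsy}, again for measures of the form $\pi(dy)dz$. To our knowledge, the possible inversions, time changes and measures have not been determined. We determine them here, under the standing assumption of \cite{acgz} that all the potential measures of $X$ are equivalent, which we call irreducibility.

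Our main result is Theorem \ref{main}. It asserts that, as soon as the state space contains two rays, nothing has to be prescribed. Let $I$ be an arbitrary homeomorphism which reverses each ray. If an arbitrary time change of $I(X)$ is in duality with $X$, with respect to an arbitrary $\sigma$-finite measure, then $I(x)=x/N(x)^2$ for some $N$ which is homogeneous of degree one. Moreover the time change is the inverse of $\int_0^tN(X_s)^{-2\alpha}ds$, the measure is $\|x\|^\alpha\pi(dy)dz$, and $(\theta,\xi+\log N(\theta))$ is reversible with respect to $\pi$. These conditions are also sufficient, and $N$ and $\pi$ are unique up to constants.

The proof rests on a Liouville type result, Theorem \ref{sym}, which is established in Section \ref{s2}. It says that dilations are the only increasing maps along the rays which preserve $X$ up to a time change and an $h$-transform. To prove it, we observe $X$ each time its angle crosses between two open sets. This eliminates the time change and leads to a convolution equation on the line, to which a theorem of Deny \cite{de} applies. Section \ref{s3} is concerned with duality. Besides Theorem \ref{main}, it contains Theorem \ref{general}, in which irreducibility is dropped and only the time change is prescribed. In Section \ref{s4} we obtain the corresponding converse of Theorem \ref{thA}: the function $h$ is always a power of $N$. We finish with three groups of examples. The last one shows that our results cannot be extended to all the homeomorphisms which exchange $0$ and $\infty$.

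\section{Time changes and symmetries of ssMp's}\label{s2}

Markov processes are standard in the sense of \cite{bg}. Their lifetime is denoted by $\zeta$, functions vanish at the cemetery, and measurability is understood in the universal sense where necessary. Two processes with semigroups $(P_t)$ and $(\widehat P_t)$ are \emph{in duality} with respect to a measure $M$ if
\[\int g\,P_tf\,dM=\int f\,\widehat P_tg\,dM,\qquad t\ge0,\quad f,g\ge0.\]
Duality measures are always $\sigma$-finite and nonzero.

Let $S$ be a locally compact subset of the unit sphere of $\R^d$. We identify the cone $H=\{ye^z:y\in S,\,z\in\R\}$ with $S\times\R$. The \emph{rays} are the sets $\{y\}\times\R$, and the \emph{dilations} are the maps $D_a(y,z)=(y,z+a)$. Throughout, $X$ is an $H$-valued ssMp with index $\alpha\ge0$. This means that if $X$ starts from $x$ and $r>0$, then $(rX_{r^{-\alpha}t})$ has the law of $X$ started from $rx$. The time change of $X$ by the inverse of $\int_0^t\|X_s\|^{-\alpha}ds$ is the MAP $Z=(\theta,\xi)$ of \cite[Section 2]{acgz}. We regard $Z$ as an $H$-valued process, with laws $P_x$, potential kernel $U$ and resolvent $(U^q)$. All we need about it is that $D_a$ maps $P_x$ to $P_{D_ax}$, which follows from the scaling property.

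We say that $X$ is \emph{irreducible} if the measures $U(x,\cdot)$, $x\in H$, are all equivalent. Their common class is then invariant under dilations. Averaging over dilations, we see that it contains
\[\mu(dy,dz)=\pi_0(dy)\,dz,\]
for some finite measure $\pi_0$ on $S$. By right continuity, every nonempty open set is charged by $\mu$, so it is visited with positive probability from any starting point.

\begin{defi}
A clock of a process is a continuous additive functional which is finite and strictly increasing on $[0,\zeta)$. Let $B$ be a clock of $X$, with inverse $\gamma$, and let $I$ be a homeomorphism of $H$. We denote by $X^{I,B}$ the Markov process whose law from $x$ is that of $(I(X_{\gamma_t}),\,t<B_{\zeta-})$, when $X$ starts from $I^{-1}(x)$. The natural clock of $I$ is
\[B^I_t=\int_0^t\left(\frac{\|I(X_s)\|}{\|X_s\|}\right)^{\alpha}ds.\]
\end{defi}

\noindent The process $X^{I,B}$ is standard \cite[V(2.11)]{bg}. Reading $B$ in the time scale of $Z$, we associate with $(I,B)$ the clock $C$ of $Z$ given by $dC=\|I(Z)\|^{-\alpha}dB$. Then $B=B^I$ if and only if $C_t=t$.

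In order to compare processes which run with different clocks, we use measures on unparametrised paths. Let $\mathcal W$ be the set of c\`adl\`ag paths $w:[0,\ell]\to H$ which have a finite duration $\ell>0$ and are continuous at $\ell$. Let $\mathcal G$ be the $\sigma$-field of the measurable subsets of $\mathcal W$ which are invariant under increasing homeomorphic changes of parameter. The reversed path is $w^*_s=w_{(\ell-s)-}$, with $w_{0-}=w_0$. Homeomorphisms of $H$ act on paths, and the image of a measure $\Lambda$ by a map $J$ is denoted by $J\Lambda$. For a $\sigma$-finite measure $\nu$ on $H$ and a clock $C$ of $Z$, we define a measure on $\mathcal G$ by
\[\Gamma^{\nu,C}(\Phi)=\int\nu(dx)\,E_x\int_0^\zeta\Phi(Z_{[0,t]})\,dC_t.\]
We write $\Gamma^\nu$ when $C_t=t$. In the irreducible case we set $\Gamma=\Gamma^\mu$, and this measure is invariant under dilations. A \emph{weight} is a measurable function $f:H\to(0,\infty)$. For two weights $f,g$ we put
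\[[f,g]\Lambda\,(dw)=f(w_0)\,g(w_\ell)\,\Lambda(dw).\]

\begin{lemma}\label{dual}
Let $I$ be a homeomorphism of $H$, let $Jw=(Iw)^*$ and let $m=\|x\|^{-\alpha}M$.
\begin{itemize}
\item[$1.$] If $X$ and $X^{I,B}$ are in duality with respect to $M$, then $\Gamma^m=J\Gamma^{\nu,C}$, where $\nu=I^{-1}m$. Moreover $m$ does not charge sets of potential zero, and if $X$ is irreducible, then $m$ is equivalent to $\mu$.
\item[$2.$] The processes $X$ and $X^{I,B^I}$ are in duality with respect to $M$ if and only if $Z$ and $I(Z)$ are in duality with respect to $m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be any two standard processes in duality with respect to $M$. Iterating the duality relation reverses finite dimensional distributions, and neither process jumps at a fixed time before its lifetime. Hence, both processes having initial measure $M$,
\begin{equation}\label{rev}
E_M\big(\Phi(X_{[0,t]});\,t<\zeta\big)=\widehat E_M\big(\Phi(Y_{[0,t]}^*);\,t<\zeta\big)
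\end{equation}
for every measurable $\Phi\ge0$.

1. Take $Y=X^{I,B}$ and a $\mathcal G$-measurable $\Phi$. Apply (\ref{rev}) to $\Phi(w)\|w_0\|^{-\alpha}\|w_\ell\|^{-\alpha}$, integrate in $t$ and pass to the time scale of $Z$ on both sides. This gives $\Gamma^m=J\Gamma^{\nu,C}$. Next let $V$ and $\widehat V$ be the $1$-potential kernels of $X$ and $Y$. Since $\int V\ind_A\,dM=\int_A\widehat V1\,dM$ and $\widehat V1>0$, we have $M(A)=0$ if and only if $V(x,A)=0$ for $M$-a.e.\ $x$. The other assertions follow.

2. Let $v>0$ be continuous. The time changes of $X$ and $Y$ by the inverses of $\int v(X_s)ds$ and $\int v(Y_s)ds$ are in duality with respect to $vM$, see \cite[Theorem 4.5]{wa}. Indeed, (\ref{rev}) with $\Phi(w)=(fv)(w_0)\exp(-q\int_0^\ell v(w_s)ds)(gv)(w_\ell)$ gives the duality of their resolvents. So their semigroups are in duality for a.e.\ $t$, and then for all $t$, because the set of such $t$ is closed under addition. It remains to take $v(x)=\|x\|^{\mp\alpha}$.
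\end{proof}

The next lemma settles the one dimensional problem to which everything will be reduced. We use Deny's theorem \cite{de} in the following form. Let $\rho\ne\delta_0$ be a probability measure on $\R$, and let $G$ be the closed group generated by its support. Then every positive Radon measure $\eta$ with $\eta*\rho=\eta$ can be written as $\eta_0+e^{-\beta z}\eta_1$, where $\eta_0$ and $\eta_1$ are positive $G$-invariant Radon measures. Here $\beta$ is the nonzero root of $\int e^{\beta v}\rho(dv)=1$, and $\eta_1=0$ if there is no such root.

\begin{lemma}\label{walk}
Let $V$ be a real random variable with law $\rho$, and let $G$ be the closed group generated by $\supp\rho$. Let $F$ be a decreasing homeomorphism of $\R$, and let $\rho^F(z,\cdot)$ be the law of $F(F^{-1}(z)+V)$. Assume that $\eta\neq0$ is a Radon measure such that
\begin{equation}\label{rw}
\eta(dz)\,\rho(dz'-z)=\eta(dz')\,\rho^F(z',dz).
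\end{equation}
Then $\eta$ is $G$-invariant, and $z\mapsto z+F^{-1}(z)$ is $G$-periodic on $\supp\eta$. Moreover, if $\rho$ is not singular, then every $\sigma$-finite absolutely continuous solution of $(\ref{rw})$ is a Radon measure.
\end{lemma}

\begin{proof}
Integrating (\ref{rw}) in $z$ gives $\eta*\rho=\eta$. If $\rho$ is not singular, then $\rho*\rho$ dominates a multiple of Lebesgue measure on some interval. A density of $\eta$ which is finite a.e.\ is therefore locally integrable. This proves the last assertion.

We may assume that $\rho\neq\delta_0$. Write $\eta=\eta_0+e^{-\beta z}\eta_1$, and suppose that $\eta_1\ne0$ and, say, $\beta>0$. Let $(S_n)$ be a random walk with step law $\rho$. The positive martingale $e^{\beta S_n}$ converges, so $S_n\to-\infty$. The chain with kernel $\rho^F$ has the form $F(F^{-1}(z)+S_n)$, so it tends to $+\infty$ from every starting point. On the other hand, by (\ref{rw}), this chain with initial measure $\eta$ is the time reversal of the $\rho$-walk with invariant measure $\eta$. Its law therefore dominates that of the reversal of the $\rho$-walk with invariant measure $e^{-\beta z}\eta_1$. The latter is a walk $z-S'_n$, where $S'$ has step law $e^{\beta v}\rho(dv)$. Since $e^{-\beta S'_n}$ is a positive martingale, $z-S_n'\to-\infty$, which is a contradiction. The case $\beta<0$ is symmetric. Thus $\eta$ is $G$-invariant.

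Now (\ref{rw}) shows that, for $\eta$-a.e.\ $z$, the law of $F(F^{-1}(z)+V)$ is that of $z-V$. In other words the increasing homeomorphism $\chi(v)=z-F(F^{-1}(z)+v)$ preserves $\rho$. If $\chi(v)\neq v$, then the open interval with endpoints $\chi^{-1}(v)$ and $\chi(v)$ is a $\rho$-null neighbourhood of $v$. So $\chi$ fixes $\supp\rho$ pointwise, that is
\[F^{-1}(z-v)=F^{-1}(z)+v,\qquad v\in\supp\rho.\]
By continuity this holds for all $z\in\supp\eta$, and the periodicity follows.
\end{proof}

\emph{In the rest of this section, $X$ is irreducible and $S$ has at least two points.} Let $O_0$ and $O_1$ be nonempty open subsets of $S$ with disjoint closures. Set $\tau_i=\inf\{t\ge0:\theta_t\in O_i\}$, and let $\Pi_i(x,\cdot)$ be the law of $Z_{\tau_i}$ on $\{\tau_i<\zeta\}$ under $P_x$. By irreducibility, $\Pi_i1>0$. Let $\sigma_0=\tau_0$, and let $\sigma_1<\sigma_2<\cdots$ be the subsequent times at which $\theta$ enters $O_1,O_0,O_1,\dots$ in turn. As $Z$ has left limits, these times do not accumulate before $\zeta$. They are defined in the same way for $w\in\mathcal W$. The sequence $(Z_{\sigma_k})$ is a Markov chain on $H'=(\overline O_0\cup\overline O_1)\times\R$, with kernel
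\[K(x,\cdot)=\Pi_{1-i}(x,\cdot),\qquad x\in\overline O_i\times\R.\]
We set $R=\sum_{j\ge1}2^{-j}K^j$ and $\lambda=\mu\Pi_0\Pi_1+\mu\Pi_1\Pi_0$. All these kernels commute with dilations. Hence $\lambda=\lambda_0(dy)dz$, where $\lambda_0$ is a finite measure which charges both $\overline O_0$ and $\overline O_1$.

\begin{lemma}\label{cross}
\begin{itemize}
\item[$1.$] For all $x\in H'$, we have $\lambda\ll R(x,\cdot)$.
\item[$2.$] For each clock $C$ of $Z$ there is a weight $\psi$ such that $E_x\int_0^{\tau_i\wedge\zeta}\psi(Z_t)dC_t\le1$ for all $x\in H$ and $i=0,1$.
\item[$3.$] If $[f,g]\Gamma=[f',g']\Gamma$, then $f(x)g(x')=f'(x)g'(x')$ for $\mu\otimes\mu$-a.e.\ $(x,x')$.
\end{itemize}
\end{lemma}

\begin{proof}
1. Suppose for instance that $\mu\Pi_0\Pi_1(A)>0$, so that $U\Pi_0\Pi_1(x,A)>0$. For $t>0$, let $t'$ be the first entrance time of $\theta$ in $O_0$ after $t$, and let $t''$ be its first entrance time in $O_1$ after $t'$. For some $t$ we have $P_x(Z_{t''}\in A)>0$. Consider the alternating entrance times which define the $K$-chain started from $x$. The first of them which exceeds $t'$ cannot be an entrance time in $O_0$, so it equals $t''$. Hence $R(x,A)>0$.

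2. Put $\psi_i(x)=E_x\exp(-C_{\tau_i\wedge\zeta})$, where $C_\zeta=C_{\zeta-}$. This function is positive because $\Pi_i1>0$. By the strong Markov property,
\[E_x\int_0^{\tau_i\wedge\zeta}\psi_i(Z_t)\,dC_t=E_x\int_0^{\tau_i\wedge\zeta}e^{-(C_{\tau_i\wedge\zeta}-C_t)}\,dC_t\le1.\]
We take $\psi=\psi_0\wedge\psi_1$.

3. Take $\psi$ from part 2 with $C_t=t$, and a $\mu$-integrable weight $\varphi$. The sets $\{\ell\le\sigma_0\}$ and $\{\sigma_k<\ell\le\sigma_{k+1}\}$, $k\ge0$, belong to $\mathcal G$ and cover $\mathcal W$. Each of them has finite mass under $[\varphi,\psi]\Gamma$. So $\Gamma$ is $\sigma$-finite on $\mathcal G$, and the two densities agree $\Gamma$-a.e. The law of $(w_0,w_\ell)$ under $\Gamma$ is $\mu(dx)U(x,dx')$, which has the same null sets as $\mu\otimes\mu$.
\end{proof}

\begin{theorem}\label{sym}
Let $T$ be a homeomorphism of $H$ of the form $T(y,z)=(y,T_y(z))$, where each $T_y$ is increasing. Assume that
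\[T\Gamma^{\nu,C}=[f,g]\Gamma^{\nu,C}\]
for some $\sigma$-finite measure $\nu\neq0$, some clock $C$ and some weights $f,g$. Then $T$ is a dilation.
\end{theorem}

\begin{proof}
We first eliminate the clock. Let $\psi$ be as in Lemma \ref{cross}, and for $x\in\overline O_i\times\R$ set
\[W(x)=E_x\int_0^{\tau_{1-i}\wedge\zeta}\psi(Z_t)\,dC_t,\qquad
W'(x)=E_x\int_0^{\tau_{1-i}\wedge\zeta}\psi(T^{-1}Z_t)\,g(Z_t)\,dC_t.\]
Since $\tau_{1-i}\wedge\zeta>0$ a.s., we have $0<W\le1$ and $W'>0$. Put $h=W'/(W\circ T^{-1})$. For a measurable $\varphi\ge0$, we apply the hypothesis to the $\mathcal G$-measurable functional
\[\Phi(w)=\varphi(w_0,w_{\sigma_0},\dots,w_{\sigma_k})\,\frac{\psi(T^{-1}w_\ell)}{W(T^{-1}w_{\sigma_k})}\,\ind_{\{\sigma_k<\ell\le\sigma_{k+1}\}}.\]
As $T$ preserves angles, it does not change the times $\sigma_j$. The strong Markov property at $\sigma_k$ yields
\begin{equation}\label{skel}
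E_\nu\,\varphi(TZ_0,TZ_{\sigma_0},\dots,TZ_{\sigma_k})=E_{f\nu}\big(\varphi(Z_0,Z_{\sigma_0},\dots,Z_{\sigma_k})\,h(Z_{\sigma_k})\big).
\end{equation}
The left side defines a $\sigma$-finite measure, so $h<\infty$ a.e.\ for $(f\nu)\Pi_0K^k$. Let $K_T$ be the kernel of the chain $(TZ_{\sigma_k})$. Comparing (\ref{skel}) for $k$ and $k+j$, we obtain $K_T^j(x,dx')=K^j(x,dx')h(x')/h(x)$ for $(f\nu)\Pi_0K^k$-a.e.\ $x$. This is true for all $k$ and $j$. Hence, by part 1 of Lemma \ref{cross}, for $\lambda$-a.e.\ $x$,
\begin{equation}\label{RT}
0<h(x)<\infty\quad\mbox{and}\quad\sum_{j\ge1}2^{-j}K_T^j(x,dx')=R(x,dx')\,\frac{h(x')}{h(x)}.
\end{equation}

Next we restrict this identity to pairs of rays. Since $R$ commutes with dilations, it can be disintegrated as
\[R((y,z),dy',dz')=R_0(y,dy')\,\kappa_{yy'}(dz'-z),\]
where each $\kappa_{yy'}$ is a probability measure. By Lemma \ref{cross}, $R((y,0),\cdot)$ dominates a measure which is equivalent to $\lambda_0(dy')dz'$. Therefore $\lambda_0\ll R_0(y,\cdot)$, and Lebesgue measure is absolutely continuous with respect to $\kappa_{yy'}$ for $\lambda_0$-a.e.\ $y'$. Let $\kappa^T_{yy'}(z,\cdot)$ be the law of $T_{y'}(T_y^{-1}(z)+V)$, where $V$ has law $\kappa_{yy'}$. The sum in (\ref{RT}) equals $R_0(y,dy')\kappa^T_{yy'}(z,dz')$. By Fubini's theorem, for $\lambda_0\otimes\lambda_0$-a.e.\ $(y,y')$,
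\begin{equation}\label{fibre}
\kappa^T_{yy'}(z,dz')=\kappa_{yy'}(dz'-z)\,\frac{h(y',z')}{h(y,z)}\qquad\mbox{for a.e. }z.
\end{equation}
We may thus fix $y\in\overline O_0$ and $y'\in\overline O_1$ such that all of the above holds for both $(y,y')$ and $(y',y)$, and such that $h$ is finite a.e.\ on both rays.

Set $\rho=\kappa_{yy'}*\kappa_{y'y}$. This measure has full support and is not singular. A given Lebesgue null set is not charged by $\kappa_{yy'}(\cdot-z)$, for a.e.\ $z$. So we can compose (\ref{fibre}) for $(y,y')$ with (\ref{fibre}) for $(y',y)$. We find that if $V$ has law $\rho$, then for a.e.\ $z$ the law of $T_y(T_y^{-1}(z)+V)$ is
\[\rho(dz'-z)\,h(y,z')/h(y,z).\]
This is (\ref{rw}) for the step $-V$, the decreasing map $F(u)=T_y(-u)$ and the measure $\eta(dz)=h(y,z)dz$. Lemma \ref{walk} applies with $G=\R$. It shows that $h(y,\cdot)$ is a.e.\ constant and that $T_y(z)=z+n$ for some $n$. In the same way $h(y',\cdot)$ is a.e.\ constant and $T_{y'}(z)=z+n'$. Then (\ref{fibre}) says that the translate of the probability measure $\kappa_{yy'}$ by $n'-n$ is a multiple of $\kappa_{yy'}$. This forces $n=n'$.

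Finally, let $y_0\ne y_1$ be any two points of $S$, and let $O_0$ and $O_1$ shrink to $y_0$ and $y_1$. By continuity of $T$, the maps $T_{y_0}$ and $T_{y_1}$ are one and the same translation.
\end{proof}

A \emph{gauge} is a continuous function $N:H\to(0,\infty)$ such that $N(rx)=rN(x)$ for $r>0$. Its inversion is the involution $I_N(x)=x/N(x)^2$, whose natural clock is $\int_0^tN(X_s)^{-2\alpha}ds$. In the coordinates $y=x/\|x\|$, $z=\log N(x)$, we have $I_N(y,z)=(y,-z)$. Measures of the form $\pi(dy)dz$ have the same expression in these coordinates. In particular $I_N$ preserves $\mu$.

The following consequence of Theorem \ref{sym} covers both duality and $h$-transforms. The device of applying the inversion twice, used in its proof, is taken from \cite{acgz2}. We also need Motoo's theorem \cite[\S66]{sh}: if $A$, $A'$ and $A'-A$ are increasing continuous additive functionals of $Z$, then $dA=e(Z)\,dA'$ for some measurable $e:H\to[0,1]$.

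\begin{proposition}\label{rigid}
Let $I$ be a homeomorphism of $H$ which maps rays onto rays. Let $J$ be one of the maps $w\mapsto Iw$ and $w\mapsto(Iw)^*$. Assume that $J\Gamma^{\nu,C}=[f_1,g_1]\Gamma$ for some $\sigma$-finite $\nu$, some clock $C$ and some weights $f_1,g_1$.
\begin{itemize}
\item[$1.$] There is $c\neq0$ such that $I(rx)=r^cI(x)$ for all $r>0$ and $x\in H$.
\item[$2.$] Suppose that $I$ maps each ray onto itself and is not a dilation. Then $I=I_N$ for some gauge $N$, and $C_t=\int_0^tb(Z_s)ds$ for some weight $b$.
\item[$3.$] Suppose that $I=I_N$ and $J\Gamma=[f,g]\Gamma$. Then $fg=1$, $\mu$-a.e. If $Jw=(Iw)^*$, then $f$ is $\mu$-a.e.\ equal to a function of the angle. If $Jw=Iw$, then $f$ is $\mu$-a.e.\ equal to a multiple of a power of $N$.
\end{itemize}
\end{proposition}

\begin{proof}
1. The homeomorphism $T^{(a)}=I^{-1}D_aI$ maps each ray increasingly onto itself, and $JT^{(a)}=D_aJ$ on paths. Since $\Gamma$ is invariant under dilations,
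\[JT^{(a)}\Gamma^{\nu,C}=[f_1\circ D_{-a},g_1\circ D_{-a}]\Gamma
=\Big[\frac{f_1\circ D_{-a}}{f_1},\frac{g_1\circ D_{-a}}{g_1}\Big]J\Gamma^{\nu,C}.\]
Applying $J^{-1}$, we see that $T^{(a)}$ satisfies the hypothesis of Theorem \ref{sym}. So $T^{(a)}=D_{\chi(a)}$. The function $\chi$ is continuous, additive and injective. Hence $\chi(a)=a/c$ for some $c\ne0$, which is the assertion.

2. By part 1, $I(y,z)=(y,cz+n(y))$ with $n$ continuous, so $I$ preserves $\mu$-null sets. The hypothesis then shows that the laws of $w_0$ and $w_\ell$ under $\Gamma^{\nu,C}$ have the same null sets as $\mu$. In particular $\nu$ is equivalent to $\mu$. If $\mu(A)=0$, then the excessive function $u(x)=E_x\int_0^\zeta\ind_A(Z_t)dC_t$ vanishes $\mu$-a.e. Thus $u=\lim_{q\to\infty}qU^qu$ vanishes everywhere. By Motoo's theorem, $dt=e(Z_t)(dt+dC_t)$. The set $\{e=0\}$ is $\mu$-null, so it is not charged by $C$, and $dC_t=b(Z_t)dt$ with $b=(1-e)/e$. The law of $w_\ell$ shows that $b>0$, $\mu$-a.e., so we can take $b$ to be a weight.

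Now $\Gamma^{\nu,C}=[d\nu/d\mu,b]\Gamma$, so that $J\Gamma=[f,g]\Gamma$ for some weights. Since $J^2$ acts on paths as $I^2$, it follows that $I^2\Gamma=[f_2,g_2]\Gamma$ for some weights. By Theorem \ref{sym}, the map
\[I^2(y,z)=(y,c^2z+(1+c)n(y))\]
is a dilation, whence $c=\pm1$. If $c=1$, then $n$ is constant and $I$ is a dilation, which is excluded. So $c=-1$ and $I=I_N$, with $N(y,z)=e^{z-n(y)/2}$.

3. We use the coordinate $z=\log N$. Since $D_aJ=JD_{-a}$, the measure $J\Gamma$ is invariant under dilations. By part 3 of Lemma \ref{cross}, for each $a$ there is $\chi(a)>0$ such that $f\circ D_a=\chi(a)f$ and $g\circ D_a=g/\chi(a)$, $\mu$-a.e. The function $\chi$ is measurable and multiplicative, so $\chi(a)=e^{\beta a}$. By Fubini's theorem,
\[f(y,z)=f_0(y)e^{\beta z},\qquad g(y,z)=g_0(y)e^{-\beta z},\qquad\mu\mbox{-a.e.}\]
Now $J$ is an involution. If $Jw=(Iw)^*$, then
\[\Gamma=J[f,g]\Gamma=[f\cdot(g\circ I),\,g\cdot(f\circ I)]\Gamma=[f_0g_0e^{2\beta z},f_0g_0e^{-2\beta z}]\Gamma,\]
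and Lemma \ref{cross} gives $\beta=0$ and $f_0g_0=1$. If $Jw=Iw$, then
\[\Gamma=[f\cdot(f\circ I),\,g\cdot(g\circ I)]\Gamma=[f_0^2,g_0^2]\Gamma,\]
so $f_0$ and $g_0$ are constants whose product is $1$.
\end{proof}

\section{Radial inversions and duality}\label{s3}

A \emph{radial inversion} is a homeomorphism of $H$ of the form $I(y,z)=(y,F_y(z))$, where each $F_y$ is decreasing. No homogeneity or smoothness is required, and $I$ need not be an involution.

For a gauge $N$, set $\xi^N=\xi+\log N(\theta)$ and
\[p_t^N(y,dy',dz)=P_{y,0}(\theta_t\in dy',\,\xi^N_t-\xi^N_0\in dz).\]

\begin{defi}
Let $\pi\ne0$ be a $\sigma$-finite measure on $S$. The MAP $Z$ is $N$-reversible with respect to $\pi$ if for all $t\ge0$,
\begin{equation}\label{nrev}
\pi(dy)\,p^N_t(y,dy',dz)=\pi(dy')\,p_t^N(y',dy,dz).
\end{equation}
\end{defi}

\noindent For $N=\|\cdot\|$, this is the condition of Theorem \ref{thB}. As observed in \cite[Section 3]{acgz}, a translation in the variable $z$ shows that (\ref{nrev}) is equivalent to the duality of $(\theta,\xi^N)$ and $(\theta,-\xi^N)$ with respect to $\pi(dy)dz$. Together with part 2 of Lemma \ref{dual}, this gives
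\begin{equation}\label{equiv}
\begin{array}{c}
Z\mbox{ is $N$-reversible with respect to $\pi$ if and only if}\\[2pt]
X\mbox{ and }X^{I_N,B^{I_N}}\mbox{ are in duality with respect to }\|x\|^\alpha\pi(dy)dz.
\end{array}
\end{equation}
This is Theorem \ref{thB} written for the gauge $N$. Our main result says that there is no other way of obtaining a dual by a radial inversion.

\begin{theorem}\label{main}
Let $X$ be an irreducible ssMp, and assume that $S$ has at least two points. Let $I$ be a homeomorphism of $H$ which maps rays onto rays, let $B$ be any clock of $X$ and let $M\ne0$ be any $\sigma$-finite measure on $H$.
\begin{itemize}
\item[$1.$] If $X$ and $X^{I,B}$ are in duality with respect to $M$, then $I$ is homogeneous.
\item[$2.$] Let $I$ be a radial inversion or, more generally, let $I$ map each ray onto itself without being a dilation. Then $X$ and $X^{I,B}$ are in duality with respect to $M$ if and only if there are a gauge $N$ and a $\sigma$-finite measure $\pi$ on $S$ such that
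\[I(x)=\frac{x}{N(x)^2},\qquad B_t=\int_0^t\frac{ds}{N(X_s)^{2\alpha}},\qquad M(dx)=\|x\|^\alpha\pi(dy)dz,\]
and $Z$ is $N$-reversible with respect to $\pi$.
\item[$3.$] Up to multiplying $N$ and $\pi$ by constants, there is at most one pair $(N,\pi)$ such that $Z$ is $N$-reversible with respect to $\pi$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume that duality holds, and let $Jw=(Iw)^*$. By Lemma \ref{dual}, $m=\|x\|^{-\alpha}M$ equals $k\mu$ for some weight $k$, and
\[J\Gamma^{\nu,C}=[k,1]\Gamma,\qquad\nu=I^{-1}m.\]
So Proposition \ref{rigid} applies, and it gives part 1.

In the setting of part 2, the same proposition gives $I=I_N$ and $dC_t=b(Z_t)dt$. As $I$ is an involution which preserves $\mu$, we have $\Gamma^{\nu,C}=[k\circ I,b]\Gamma$. Therefore $[b\circ I,k]J\Gamma=[k,1]\Gamma$, that is
\begin{equation}\label{JG}
J\Gamma=\Big[\frac{k}{b\circ I},\frac1k\Big]\Gamma.
\end{equation}
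By part 3 of Proposition \ref{rigid}, $b=1$ and $k=k_0(y)$, $\mu$-a.e. Since potentials do not charge $\mu$-null sets, $C_t=t$ a.s., for every starting point. Thus $B$ is the natural clock of $I_N$, and $m=\pi(dy)dz$ with $\pi=k_0\pi_0$. Now (\ref{equiv}) shows that $Z$ is $N$-reversible with respect to $\pi$. The converse is also contained in (\ref{equiv}).

For part 3, let $(N_1,\pi_1)$ and $(N_2,\pi_2)$ be two such pairs. By (\ref{equiv}) and (\ref{JG}), the corresponding maps $J_i$ satisfy $J_i\Gamma=[k_i,1/k_i]\Gamma$, where $k_i=d\pi_i/d\pi_0$. The product $J_2J_1$ acts on paths as
\[T(x)=I_{N_2}I_{N_1}(x)=(N_1(x)/N_2(x))^2\,x,\]
so $T\Gamma=[f,g]\Gamma$ for some weights. By Theorem \ref{sym}, $N_1/N_2$ is constant. Then $J_1$ and $J_2$ differ by a dilation, so that $J_1\Gamma=J_2\Gamma$. By Lemma \ref{cross}, $k_1/k_2$ is a.e.\ constant.
\end{proof}

\begin{rem}
When $S$ is a single point, $(\ref{nrev})$ always holds. So for every irreducible ssMp, a dual can be obtained by time changing a radial inversion if and only if the MAP is $N$-reversible for some gauge $N$.
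\end{rem}

\begin{rem}
The only candidate for $N$ can be read off the process. Let $\kappa_{yy'}$ be the law of the increment of $\xi$ up to an independent exponential time, given that $\theta$ goes from $y$ to $y'$. Then $(\ref{nrev})$ implies that, for a.e.\ $(y,y')$, the measure $\kappa_{y'y}$ is the translate of $\kappa_{yy'}$ by $2\log(N(y')/N(y))$.
\end{rem}

We now drop irreducibility. The inversion and the measure need no longer be homogeneous, see Example B below, but reversibility remains necessary. Any $\sigma$-finite measure $M$ on $H$ can be written as $\varpi(dy)M_y(dz)$, where $\varpi$ is finite and the $M_y$ are nonzero and $\sigma$-finite. We say that $M$ is \emph{locally finite along rays} if $\varpi$-a.e.\ $M_y$ is a Radon measure. This is the case for all Radon measures and for all the measures of Theorem \ref{thB}. Note also that (\ref{nrev}) makes sense for gauges which are only measurable.

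\begin{theorem}\label{general}
Let $X$ be any ssMp and let $I$ be a radial inversion. Assume that $X$ and $X^{I,B^I}$ are in duality with respect to $M$. Assume also that either $M$ is locally finite along rays, or the potential measures of $X$ are all absolutely continuous with respect to one $\sigma$-finite measure. Then $Z$ is $N$-reversible with respect to $\pi$, for some measurable gauge $N$ and some $\sigma$-finite measure $\pi$ equivalent to $\varpi$. If $I=I_{N_0}$ for a gauge $N_0$, then one can take $N=N_0$.
\end{theorem}

\begin{proof}
By Lemma \ref{dual}, $Z$ and $I(Z)$ are in duality with respect to $m=\|x\|^{-\alpha}M=\varpi(dy)m_y(dz)$. Set
\[\Theta(dt,dy,dy')=e^{-t}dt\,\varpi(dy)\,P_{y,0}(\theta_t\in dy'),\]
and let $\Theta'$ be its image under the exchange of $y$ and $y'$. Let $\kappa_{t,y,y'}$ be the conditional law of $\xi_t$ given $\theta_t=y'$, under $P_{y,0}$. We abbreviate $\kappa=\kappa_{t,y,y'}$ and $\kappa'=\kappa_{t,y',y}$, and we let $V$ and $V'$ have laws $\kappa$ and $\kappa'$. Let $Q(z',\cdot)$ be the law of $F_y(F_{y'}^{-1}(z')+V')$. Duality means that
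\[\Theta(dt,dy,dy')\,m_y(dz)\,\kappa(dz'-z)=\Theta'(dt,dy,dy')\,m_{y'}(dz')\,Q(z',dz).\]
So $\Theta$ and $\Theta'$ are equivalent. With $r=d\Theta'/d\Theta$, we have for $\Theta$-a.e.\ $(t,y,y')$,
\begin{equation}\label{fib2}
m_y(dz)\,\kappa(dz'-z)=r\,m_{y'}(dz')\,Q(z',dz).
\end{equation}
The same identity holds with $y$ and $y'$ exchanged and $1/r$ in place of $r$. Composing the two, we find that (\ref{rw}) holds with $\rho=\kappa*\kappa'$, both for $(F_y,m_y)$ and for $(F_{y'},m_{y'})$.

Let us check that the second assumption of the theorem implies the first. Let all the potentials be absolutely continuous with respect to a finite measure $\mu'$. They are then absolutely continuous with respect to each $D_a\mu'$, hence with respect to $\pi'(dy)dz$, where $\pi'$ is the angular marginal of $\mu'$. By Lemma \ref{dual}, so is $m$. Repeat the previous computation with $t$ integrated out. It gives (\ref{rw}) with $\eta=m_y$ and $\rho$ both absolutely continuous. By Lemma \ref{walk}, $m_y$ is a Radon measure for $\varpi$-a.e.\ $y$.

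We return to (\ref{fib2}). Let $G$ be the closed group generated by $\supp\rho$, and set $p_y(z)=z+F_y^{-1}(z)$. By Lemma \ref{walk}, $m_y$ is $G$-invariant and $p_y$ is $G$-periodic on $\supp m_y$, and the same is true for $y'$. Choose $u\in\supp\kappa$, so that $\kappa$ is carried by $u+G$. Integrating (\ref{fib2}) in $z$ gives
\begin{equation}\label{tr1}
m_y*\delta_u=r\,m_{y'}.
\end{equation}
Then (\ref{fib2}) says that, for $m_{y'}$-a.e.\ $z'$, the variables $F_y(F_{y'}^{-1}(z')+V')$ and $z'-V$ have the same law. Applying $F_y^{-1}$ and using the periodicity of $p_y$, we see that $V'$ has the law of $V+p_y(z'-u)-p_{y'}(z')$. No probability measure is invariant under a nonzero translation. So, by continuity, there is a number $\epsilon$ such that
\begin{equation}\label{tr2}
V'\stackrel{(d)}{=}V+\epsilon,\qquad p_y(z)-p_{y'}(z+u)=\epsilon\quad\mbox{on }\supp m_y.
\end{equation}

We now construct measurable functions $\omega:S\to(0,\infty)$ and $\bar p:S\to\R$ such that, $\Theta$-a.e.,
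\begin{equation}\label{cob}
\omega(y)=r\,\omega(y'),\qquad\bar p(y)-\bar p(y')=\epsilon.
\end{equation}
Call $y$ periodic if some $a>0$ is a period both of $m_y$ and of the restriction of $p_y$ to $\supp m_y$. The set of periodic points is analytic, and by (\ref{tr1}) and (\ref{tr2}), $y$ is periodic if and only if $y'$ is. For periodic $y$, let $\omega(y)=m_y([0,a))/a$, and let $\bar p(y)$ be the mean of $p_y$ on $[0,a)$ with respect to $m_y$. These averages depend neither on $a$ nor on the position of the interval, so (\ref{cob}) holds.

If $y$ is not periodic, then $G=\{0\}$, so that $V=u$, $V'=-u$ and $\epsilon=-2u$. The increasing homeomorphisms $q_y(z)=2z-p_y(z)$ then satisfy $q_{y'}(z+u)=q_y(z)$ on $\supp m_y$. Let $A_y=\{|q_y|\le j\}$, where $j$ is the least positive integer for which this compact set is charged by $m_y$. Let $\omega(y)=m_y(A_y)$, and let $\bar p(y)$ be the mean of $p_y$ on $A_y$ with respect to $m_y$. Translation by $u$ maps $A_y\cap\supp m_y$ onto $A_{y'}\cap\supp m_{y'}$, so (\ref{cob}) holds again.

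Set $\pi=\omega\varpi$ and $N(y,z)=e^{z-\bar p(y)/2}$. By (\ref{cob}), the measure $\omega(y)\Theta$ is symmetric in $y$ and $y'$. The conditional increments of $\xi^N$ from $y$ to $y'$ and from $y'$ to $y$ are $V+\epsilon/2$ and $V'-\epsilon/2$. They have the same law by (\ref{tr2}). Hence (\ref{nrev}) holds for a.e.\ $t$. As it is a duality relation between semigroups, the set of $t$ for which it holds is closed under addition, so it holds for all $t$. Finally, if $I=I_{N_0}$, then $p_y$ is the constant $-2\log N_0(y)$, and $N=N_0$.
\end{proof}

\begin{rem}
By Theorem $\ref{general}$ and $(\ref{equiv})$, an arbitrary ssMp is in duality with the process $X_\gamma/\|X_\gamma\|^2$ of Theorem $\ref{thB}$, with respect to some measure which is locally finite along rays, if and only if its MAP is reversible. We do not know whether Theorem $\ref{general}$ remains true for arbitrary clocks when $X$ is not irreducible.
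\end{rem}

\section{Radial inversions and Doob $h$-transforms}\label{s4}

For an excessive function $h:H\to(0,\infty)$, we denote by $X^h$ the process with semigroup $f\mapsto P_t(hf)/h$, where $(P_t)$ is the semigroup of $X$. In \cite{acgz}, inversions are identified with $h$-transforms by comparing two duality relations. The next result needs no duality and gives a necessary and sufficient condition.

\begin{theorem}\label{htr}
Let $X$, $I$ and $B$ be as in Theorem $\ref{main}$, and let $h:H\to(0,\infty)$ be excessive.
\begin{itemize}
\item[$1.$] If $X^{I,B}$ has the law of $X^h$, then $I$ is homogeneous.
\item[$2.$] Let $I$ map each ray onto itself without being a dilation. Then $X^{I,B}$ has the law of $X^h$ if and only if there are a gauge $N$ and $\beta\in\R$ such that $I=I_N$, $B_t=\int_0^tN(X_s)^{-2\alpha}ds$, $h$ is a multiple of $N^\beta$, and
\begin{equation}\label{ess}
p^N_t(y,dy',-dz)=e^{\beta z}\,p_t^N(y,dy',dz),\qquad y\in S,\ t\ge0.
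\end{equation}
\end{itemize}
Moreover, condition $(\ref{ess})$ alone implies that $N^\beta$ is excessive.
\end{theorem}

\begin{proof}
Assume that the laws are equal. Start both processes from $\mu$, evaluate $\Phi(w)\|w_\ell\|^{-\alpha}$ on their paths up to time $t$, and integrate in $t$. This gives
\[I\Gamma^{\nu,C}=[1/h,h]\Gamma,\qquad\nu=I^{-1}\mu.\]
Proposition \ref{rigid}, with $Jw=Iw$, yields part 1. In the setting of part 2, it yields $I=I_N$ and $dC_t=b(Z_t)dt$. Then $\nu=\mu$ and
\[I\Gamma=\Big[\frac1h,\frac h{b\circ I}\Big]\Gamma.\]
By part 3 of that proposition, $b=1$ and $h$ is a multiple of some $N^\beta$, $\mu$-a.e. So $B=B^I$. The identity for $h$ holds everywhere, since both of its sides are finely continuous and nonempty finely open sets are charged by $\mu$.

Now let $I=I_N$, $B=B^I$ and $h=N^\beta$. The processes $X$ and $Z$ have the same excessive functions, and $h$-transforms commute with time changes. So $X^{I,B}$ and $X^h$ are obtained from $I(Z)$ and $Z^h$ by the same time change, the one associated with $\|x\|^\alpha$. They have the same law if and only if $I(Z)$ and $Z^h$ do, which is exactly (\ref{ess}). Finally, (\ref{ess}) gives $E_xN(Z_t)^\beta=N(x)^\beta P_x(t<\zeta)$, so $N^\beta$ is excessive.
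\end{proof}

We end with three groups of examples. The first makes our criteria explicit, and the other two concern the hypotheses.\\

\noindent{\bf A.~Finitely many rays}: Let $S$ be finite, with at least two points, and let $X$ be irreducible. Then $\theta$ is a Markov chain with some rates $q_{ij}$. Let $\Delta_{ij}$ be the jump of $\xi$ when $\theta$ jumps from $i$ to $j$. By \cite[Section 3]{acgz}, the MAP is reversible if and only if $\theta$ is reversible and $\Delta_{ij}$ has the law of $\Delta_{ji}$ whenever $q_{ij}>0$. Passing from $\xi$ to $\xi^N$ adds $n_j-n_i$ to $\Delta_{ij}$, where $n_i=\log N(i)$. Since irreducible chains with two states are reversible, Theorem \ref{main} has the following consequence.

\begin{corollary}
A dual of $X$ can be obtained by time changing a radial inversion if and only if $\theta$ is reversible and there are numbers $(n_i)_{i\in S}$ such that
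\[\Delta_{ji}\stackrel{(d)}{=}\Delta_{ij}+2(n_j-n_i)\qquad\mbox{whenever }q_{ij}>0.\]
For an irreducible ssMp in $\R\setminus\{0\}$, this holds if and only if $\Delta_{+-}$ and $\Delta_{-+}$ have the same law up to a translation.
\end{corollary}

\noindent The inversion can be an $h$-transform although no radial inversion gives a dual. Take an irreducible non reversible chain $\theta$, and let $\xi$ be an independent Brownian motion with drift $a$. Then (\ref{ess}) holds with $N=\|\cdot\|$ and $\beta=-2a$, whereas (\ref{nrev}) fails for every gauge.\\

\noindent{\bf B.~One ray and lattice processes}: Let $S=\{1\}$ and let $\xi$ be a Brownian motion. For any $c>0$, the map $I(x)=x^{-c}$ turns $\xi$ into $-c\xi$, which becomes a Brownian motion after the time change associated with $C_t=c^2t$. So all these maps give a dual of $X$, and Theorem \ref{main} does require two rays.

It also requires irreducibility. Let $\theta$ be reversible with respect to $\pi$, and let $\xi$ be an independent compound Poisson process with integer jumps. Let $I(y,z)=(y,F(z))$, where $F$ is any decreasing homeomorphism such that $F(z+1)=F(z)-1$. Then $I(Z)$ has the transitions of $(\theta,-\xi)$. It is in duality with $Z$ with respect to $\pi(dy)\eta(dz)$, for every $1$-periodic Radon measure $\eta\neq0$.\\

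\noindent{\bf C.~Maps which do not preserve rays}: One might expect Theorem \ref{main} to extend to all the homeomorphisms which exchange $0$ and $\infty$, at least in the weak form that if such a map gives a dual, then so does a homogeneous one. This is false.

Let $S$ be the union of two disjoint circles on the unit sphere of $\R^3$. We write the points of $H$ as $(\varphi,j,z)$, with $\varphi\in\R/2\pi\mathbb Z$, $j\in\{1,2\}$ and $z\in\R$. Consider the involution $L(\varphi,z)=(\varphi-2z,-z)$ and the set $\Sigma=\{(0,0),(0,1)\}$. Define a MAP $Z$ as follows.
\begin{itemize}
\item Between jumps, $(\varphi,z)$ moves like $(W+W',W)$, where $W$ and $W'$ are independent Brownian motions.
\item The index $j$ flips at rate $1$. When it goes from $1$ to $2$, the pair $(\varphi,z)$ jumps by a uniform element of $\Sigma$. When it goes from $2$ to $1$, this pair jumps by a uniform element of $-L\Sigma=\{(0,0),(2,1)\}$.
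\item While $j=2$, the angle $\varphi$ also makes half turns at rate $1$.
\end{itemize}
The corresponding ssMp $X$ is irreducible.

\begin{proposition}
The involution $I(\varphi,j,z)=(\varphi-2z,j,-z)$ exchanges $0$ and $\infty$, and $X^{I,B^I}$ is in duality with $X$. However, if a homeomorphism $I'$ maps rays onto rays, then no time change of $I'(X)$ is in duality with $X$, with respect to any measure.
\end{proposition}

\begin{proof}
The law of the Brownian part and the half turns are invariant under both $L$ and $-\mathrm{Id}$. With respect to Haar measure, the dual of $Z$ jumps by $L\Sigma$ when $j$ goes from $1$ to $2$, and by $-\Sigma$ when $j$ goes from $2$ to $1$. These are also the jumps of $I(Z)$. So the first assertion follows from part 2 of Lemma \ref{dual}.

Suppose that $I'$ gives a dual, and let $s$ be the homeomorphism of $S$ which it induces. By part 1 of Lemma \ref{dual}, the paths of $s(\theta)$ and the reversed paths of $\theta$ have the same null sets in $\mathcal G$. The reversed paths jump within the second circle but never within the first, so $s$ preserves each circle. The jumps of $s(\theta)$ from the first circle to the second lie on the graph of a map, because those of $\theta$ do. But the reversed paths jump from $(\varphi,1)$ both to $(\varphi,2)$ and to $(\varphi-2,2)$, and in each case the law of $\varphi$ has the same null sets as Lebesgue measure. This is a contradiction.
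\end{proof}

\end{document}
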